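\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\def\pa{\partial}
\def\ra{\rightarrow}
\def\eps{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{ques}{Question}[section]
\newenvironment{demo}{\noindent {\it Proof.--}
 \begin{quotation}\noindent}{\end{quotation}\hfill$\square$}

\begin{document}

\title{Deficiency indices of combinatorial Laplacians and the Poisson boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colin de Verdi\`ere, Torki-Hamza and Truc asked how the deficiency index of a metrically non complete weighted graph is related to its geometry. We prove that, for any connected locally finite graph with any conductances, and for a generic vertex weight of finite volume, this index is the number of points of the Poisson boundary. We also give optimal geometric bounds which hold without genericity, and we show that no formula invariant under almost isometries holds for all weights.
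\end{abstract}

\section{Introduction}

The starting point of this work is \cite{CTT}. It is shown there that the Laplacian of a weighted graph of finite volume is not essentially self-adjoint when the graph is non complete for the edge lengths $c_{x,y}^{-1/2}$. Question 3.1 of \cite{CTT} asks for the deficiency index $n$ in terms of the geometry of the weighted graph.

Many sufficient conditions for $n=0$ are known (see \cite{To}, \cite{KL}, \cite{HKMW} and the book \cite{KLW}). The index itself has been computed mainly for graphs which reduce to one-dimensional ones, such as star-like graphs (\cite{CTT}, \cite{IKMW}) and radially symmetric antitrees (\cite{KN}). The closest general result is due to Kostenko, Mugnolo and Nicolussi \cite{KMN}. They prove that the index of a metric graph is at least the number of its ends of finite volume, they characterize equality by a Sobolev inequality, and they obtain arbitrarily large indices on a particular antitree. They also point out the problem of finding which boundary (metric, Royden, Poisson, Martin, \dots) is suited to square integrable harmonic functions.

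The main result of Section \ref{generic} is that, on any graph with any conductances and for a generic vertex weight of finite volume,
\[ n=\hbox{\it the number of points of the Poisson boundary.} \]
This is a case of a formula in which the decay of the weight is prescribed. Among the weights for which a given admissible function $w$ is square summable, the smallest index and the generic index are both equal to the dimension of the space of harmonic functions which are $O(w)$.

In Section \ref{dirichlet} we identify the deficiency space itself, also when $n=\infty$. Generically, it is the closure of the set of solutions of the Dirichlet problem with bounded data on the Poisson boundary. Part of this holds in infinite volume, where it shows that stochastic completeness generically implies essential self-adjointness.

In Section \ref{rays} we prove that $n$ never exceeds the maximal number of disjoint rays of finite volume, and that this is the only restriction imposed by the vertex weight. When there is no such ray, this is the criterion of Keller and Lenz \cite{KL}.

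Section \ref{length} treats graphs of finite total length, including metric graphs with the Kirchhoff Laplacian. On every graph, the possible indices are exactly the numbers between the number of ends and the maximal number of disjoint rays. The generic index is the number of ends.

We do not obtain a formula for each individual weight. Section \ref{unstable} shows that such a formula cannot be geometric in the usual sense: an almost isometry which preserves the volume can change the index from $\infty$ to any finite value. The Appendix extends the Poisson boundary formula to Riemannian manifolds.

Some ingredients are known. Lower bounds for $n$ by means of square summable harmonic functions are used in \cite{KMN}, \cite{KN} and \cite{HMW}; the main point here is the matching upper bound. In the recurrent case, where the generic index is $0$, this upper bound can also be deduced from \cite{LPS} and \cite{HKMW}. Lemma \ref{approx} is a weighted form of the duality behind the zero-two law \cite{De}. The link between harmonic functions and Menger's Theorem is inspired by \cite{LLW}, and the use of subsolutions with disjoint supports comes from \cite{Gr}.

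We now fix the notation. The graph $G=(V,E)$ is infinite, connected and locally finite. It carries a \emph{conductance} $c:E\ra ]0,+\infty[$ and a \emph{weight} $m:V\ra ]0,+\infty[$, which is $\omega^2$ in \cite{CTT}. The \emph{volume} of $U\subset V$ is $\sum_{x\in U}m_x$. Functions are real, $C_0(V)$ is the space of finitely supported ones, and $(\nu,f)=\sum_x\nu(x)f(x)$. The space $l^2(m)$ has the norm $\|f\|_m=(mf,f)^{1/2}$. We put
\[ Lf(x)=\sum_{y\sim x}c_{x,y}\,(f(x)-f(y)),\qquad \Delta=m^{-1}L .\]
The operator $\Delta$ with domain $C_0(V)$ is symmetric and non negative in $l^2(m)$. Hence (\cite{RS}, Section X.1) both of its deficiency indices are equal to
\[ n=n(c,m)=\dim \cN,\qquad \cN=\cN(m)=\{u\in l^2(m)~|~Lu+mu=0\}. \]
Dimensions and cardinalities are taken in $\N\cup\{\infty\}$. Deficiency indices add up under orthogonal sums and are unchanged by bounded symmetric perturbations (\cite{CTT}, Lemma 5.2). Since $\Delta$ is unitarily equivalent to the matrix $m^{-1/2}Lm^{-1/2}$, changing finitely many values of $c$ and $m$ does not change $n$.

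\begin{defi}
We denote by $\cH$ the space of all solutions of $Lh=0$. For $w:V\ra]0,+\infty[$, we set
\[ \cH_w=\{h\in\cH~|~\sup |h|/w<\infty\},\qquad \cM_w=\Big\{m>0~\Big|~\sum_x m_xw(x)^2<\infty\Big\}. \]
The distance $\sum|m-m'|w^2$ makes $\cM_w$ a $G_\delta$ subset of a Banach space, hence a Baire space. A property is {\rm generic} if it holds on a dense $G_\delta$ set.
\end{defi}

Thus $\cM_1$ is the set of weights of finite volume, and $\cH_1$ is the space of bounded harmonic functions. Consider the random walk whose transition probabilities are proportional to $c$. Its \emph{Poisson boundary} is the measure space $\Pi$ such that limits along trajectories identify $\cH_1$ with $L^\infty(\Pi)$, see \cite{Wo}.

\begin{defi}
If the walk is transient, $b=b(G,c)=\dim\cH_1$ is the {\rm number of points of the Poisson boundary}. If it is recurrent, we regard the boundary as empty and set $b=0$.
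\end{defi}

\begin{defi}
A {\rm ray} is a one-sided infinite simple path. We denote by $\kappa(G)$ the supremum of the numbers of pairwise vertex-disjoint rays, and by $\kappa(G,m)$ the same supremum for rays of finite volume. An {\rm end} is a class of rays whose tails cannot be separated by a finite set. The number $e(G)$ of ends is the supremum, over finite sets $F$, of the number of infinite components of $G\setminus F$.
\end{defi}

\section{Deficiency spaces and harmonic functions}\label{prelim}

\subsection{Green functions}

We recall some standard facts (\cite{Wo}, \cite{KLW}). Let $A\subset V$ be finite, let $\pa A$ be the set of vertices outside $A$ with a neighbor in $A$, and let $q\geq0$ be a function on $V$. The matrix of $L+q$ restricted to $A$ is positive definite. We denote by $P_A^qf$ the function which equals $f$ outside $A$ and is annihilated by $L+q$ on $A$. The \emph{maximum principle} says that $P_A^q$ preserves positivity, that $|P_A^qf|\leq\max_{\pa A}|f|$ on $A$, and that $f\leq P_A^qf$ if $(L+q)f\leq0$. Note that $(L+m)|u|\leq0$ for $u\in\cN$.

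Let $g_A(x,y)\geq0$ be the inverse of the matrix of $L$ on $A$, extended by $0$. We use the same letter for a kernel and its operator, so that
\begin{equation}\label{riesz}
P_A^0f=f-g_ALf .
\end{equation}
As $A$ exhausts $V$, $g_A$ increases to the Green function $g$. It is finite in the transient case and identically infinite in the recurrent case. In the transient case, $gL\varphi=\varphi$ for $\varphi\in C_0(V)$, and
\begin{equation}\label{green}
g(x,y)^2\leq g(x,x)g(y,y),\qquad g(x,y)\leq \frac{g(x,x)}{w(x)}\,w(y)\quad\hbox{if } w>0,\ Lw\geq0 .
\end{equation}
Finally, $g(x,x)=\sup\{f(x)^2~|~f\in C_0(V),\ (Lf,f)\leq1\}$. So the walk is transient as soon as $\sum 1/c_e<\infty$ along some ray. In the same way, let $d_p$ be the path distance with edge lengths $p=c^{-1/2}$, and let $D(x)$ be the distance from $x$ to the metric boundary $V_\infty$. Then
\begin{equation}\label{gD}
g(x,x)\leq D(x)^2,
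\end{equation}
because any $f$ with $(Lf,f)\leq 1$ is $1$-Lipschitz for $d_p$. In particular, the non complete graphs of Question 3.1 of \cite{CTT} are transient.

\subsection{Three tools}

Let $K_x(m)=\sup\{|u(x)|~|~u\in\cN(m),\ \|u\|_m\leq1\}$.

\begin{lemm}\label{usc}
We have
\begin{equation}\label{K}
K_x(m)=\inf_{\varphi\in C_0(V)}\|\delta_x-(L+m)\varphi\|_{1/m}.
\end{equation}
For the pointwise convergence of $(c,m)$, the function $K_x$ is upper semi-continuous and, for any $k\in\N$, the set $\{n\leq k\}$ is a $G_\delta$.
\end{lemm}
\begin{demo}
$K_x$ is the norm of the projection of $\delta_x/m$ on $\cN$, and $\cN$ is the orthogonal complement of $(\Delta+1)C_0(V)$. This gives (\ref{K}), which is an infimum of continuous functions. Using an orthonormal basis of $\cN$, we get $n=\sum_xm_xK_x^2$. Hence $\{n\leq k\}$ is the intersection, over finite sets $F$, of the open sets $\{\sum_{x\in F}m_xK_x^2<k+\frac12\}$.
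\end{demo}

We write $|r|_w=\sum_x|r(x)|w(x)$. In particular $|r|_1$ is the $l^1$ norm.

\begin{lemm}\label{sweep}
Assume that $q\geq 0$, $w>0$, $(L+q)w\geq0$ and $|r|_w<\infty$. For any finite $A$, there exists $\psi$ supported in $A$ such that $r'=r-(L+q)\psi$ vanishes on $A$ and $|r'|_w\leq|r|_w$.
\end{lemm}
\begin{demo}
We solve $(L+q)\psi=r$ on $A$ and put $f=P_A^q(w\,{\rm sign}\,r')$. By the maximum principle $|f|\leq w$. Since $(\psi,(L+q)f)=0$, we have $|r'|_w=(r',f)=(r,f)\leq|r|_w$.
\end{demo}

\begin{prop}\label{Phi}
Assume that the walk is transient and that $g(x,\cdot)\in l^2(m)$ for all $x$. Then
\[ \Phi u=u+g(mu) \]
defines an injective linear map from $\cN$ to $\cH$, whose range contains $\cH\cap l^2(m)$. If the volume is finite, $\Phi$ maps the bounded elements of $\cN$ onto $\cH_1$.
\end{prop}
\begin{demo}
For $u\in\cN$, the function $s=g(m|u|)$ is finite and $L\Phi u=Lu+mu=0$. If $\Phi u=0$, then $|u|\leq s$, so that
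\[ |u|\leq P_A^0|u|\leq P_A^0s=s-g_A(m|u|). \]
The right hand side tends to $0$ as $A$ exhausts $V$. Hence $u=0$.

Let $h\in\cH\cap l^2(m)$, $u_A=P_A^mh$ and $f_A=h-u_A$. The function $f_A$ is supported in $A$, where $(L+m)f_A=mh$. Pairing with $f_A$ gives $\|f_A\|_m\leq\|h\|_m$. Moreover $Lf_A=mu_A$ on $A$, so $h=u_A+g_A(mu_A)$. Along some exhaustion, $u_A$ converges weakly in $l^2(m)$, hence pointwise, to some $u\in\cN$. Since $g_A(x,\cdot)\ra g(x,\cdot)$ in $l^2(m)$, we get $h=\Phi u$.

If $h$ is bounded, so is $u$, by the maximum principle. Conversely $\Phi u=\lim P_A^0u$ by (\ref{riesz}), so $\Phi u$ is bounded if $u$ is.
\end{demo}

By (\ref{green}) with $w=1$, the assumption on $g(x,\cdot)$ holds for every weight of finite volume.

\section{The generic deficiency index}\label{generic}

\subsection{Admissible functions}

\begin{defi}
On a transient graph, a function $w:V\ra]0,+\infty[$ is {\rm admissible} if one of the following conditions holds:
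\begin{description}
\item (a) $Lw\geq0$;
\item (b) $g(x,x)\leq Cw(x)^2$ for some constant $C$ and all $x$.
\end{description}
\end{defi}

The function $w=1$ is admissible. By (\ref{gD}), so is any $w\geq D$. If $(G,d_p)$ is bounded and non complete, every $w\geq1$ is admissible. It follows from (\ref{green}) that an admissible $w$ satisfies
\begin{equation}\label{gw}
g(x,\cdot)\leq C_x\,w,\qquad\hbox{with } C_x=Cw(x)\hbox{ in case (b)}.
\end{equation}

The important point in the next Lemma is that the sequence $(r_j)$ does not depend on $m$.

\begin{lemm}\label{approx}
Let $w$ be admissible, and let $\nu\in C_0(V)$ satisfy $(\nu,h)=0$ for all $h\in\cH_w$. There exist $r_j\in C_0(V)$ such that $|r_j|_w\ra0$ and, for every $m\in\cM_w$ and every $u\in\cN(m)$,
\[ (\nu,\Phi u)=\lim_{j\ra\infty}(r_j,u). \]
\end{lemm}
\begin{demo}
The dual of the Banach space $\{r~|~|r|_w<\infty\}$ is the space of functions which are $O(w)$. In this dual, the annihilator of $LC_0(V)$ is $\cH_w$. By the Hahn-Banach Theorem, there exist $\varphi_j\in C_0(V)$ such that $r_j=\nu-L\varphi_j$ satisfies $|r_j|_w\ra0$.

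In case (a), we apply Lemma \ref{sweep} with $q=0$ and a finite set $A_j$ containing the support of $\varphi_j$. So we may assume that $\varphi_j$ is supported in $A_j$ and that $r_j=0$ on $A_j$. This means that $\varphi_j=g_{A_j}\nu$.

In both cases $\varphi_j=g\nu-gr_j$, and $|gr_j(x)|\leq C_x|r_j|_w$ by (\ref{gw}). Hence $\varphi_j\ra g\nu$ pointwise. We also have $|\varphi_j|\leq C'w$, with $C'$ independent of $j$. Indeed $g|\nu|=O(w)$ by (\ref{gw}), and $|\varphi_j|\leq g|\nu|$ in case (a), while $|\varphi_j|\leq g|\nu|+C|r_j|_w\,w$ in case (b).

Let $m\in\cM_w$ and $u\in\cN(m)$. By (\ref{gw}), $\Phi u$ is defined. The function $m|u|w$ is summable, so by dominated convergence
\[ (r_j,u)=(\nu,u)+(\varphi_j,mu)\ra(\nu,u)+(g\nu,mu)=(\nu,\Phi u). \]
\end{demo}

\subsection{Main result}

\begin{theo}\label{main}
Assume that the walk is transient and let $w$ be admissible. Then:
\begin{description}
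\item (i) $n(c,m)\geq\dim\cH_w$ for every $m\in\cM_w$;
\item (ii) there exists $m^0\in\cM_w$ such that $n(c,m)=\dim\cH_w$ for every $m\in\cM_w$ with $\inf m/m^0>0$;
\item (iii) $n(c,m)=\dim\cH_w$ for generic $m\in\cM_w$.
\end{description}
\end{theo}
\begin{demo}
Since $\cH_w\subset l^2(m)$, (i) follows from Proposition \ref{Phi}. So we may assume that $d=\dim\cH_w$ is finite.

Let us choose a set $S$ of $d$ vertices and a basis $(h_s)_{s\in S}$ of $\cH_w$ with $h_s(s')=\delta_{s,s'}$. We enumerate $V=\{x_1,x_2,\dots\}$ and put
\[ \nu_i=\delta_{x_i}-\sum_{s\in S}h_s(x_i)\,\delta_s .\]
Each $\nu_i$ annihilates $\cH_w$. Let $(r_{i,j})_{j\geq1}$ be given by Lemma \ref{approx}. Passing to a subsequence, we may assume that $|r_{i,j}|_w\leq2^{-i-j}$. Then there exists $m^0\in\cM_w$ with
\[ m^0\geq\frac1w\sum_{i,j}|r_{i,j}| .\]
Let $m\in\cM_w$ with $m\geq\eps m^0$, and let $u\in\cN(m)$. By the Cauchy-Schwarz inequality,
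\begin{equation}\label{CS}
(|r_{i,j}|,|u|)^2\leq|r_{i,j}|_w\sum_x\frac{|r_{i,j}(x)|}{w(x)}\,u(x)^2\leq\frac{2^{-i-j}}{\eps}\,\|u\|_m^2 .
\end{equation}
Letting $j\ra\infty$, we get $(\nu_i,\Phi u)=0$ for all $i$. In other words, $\Phi u=\sum_s\Phi u(s)\,h_s\in\cH_w$. As $\Phi$ is injective, this proves (ii).

The set $\{n\leq d\}$ is a $G_\delta$ by Lemma \ref{usc}. It contains $m+tm^0$ for all $m\in\cM_w$ and all $t>0$, so it is dense. This proves (iii).
\end{demo}

\begin{theo}\label{poisson}
Let $G$ be any graph with any conductance $c$. Then $n(c,m)\geq b(G,c)$ for every weight of finite volume, and
\[ n(c,m)=b(G,c) \]
for a generic weight of finite volume. More precisely, there exists $m^0\in\cM_1$ such that equality holds for every $m\in\cM_1$ with $\inf m/m^0>0$.
\end{theo}
\begin{demo}
The transient case is Theorem \ref{main} with $w=1$. Assume that the walk is recurrent. For each $i$ and $j$, we choose a finite set $A$ with $g_A(x_i,x_i)\geq2^{i+j}$, and we define $r_{i,j}\in C_0(V)$ by
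\[ (r_{i,j},f)=\frac{P_A^0f(x_i)}{g_A(x_i,x_i)} .\]
Then $r_{i,j}\geq0$ and $|r_{i,j}|_1\leq2^{-i-j}$. For $u\in\cN(m)$, (\ref{riesz}) gives $P_A^0|u|\geq g_A(m|u|)$, whence $(r_{i,j},|u|)\geq m_{x_i}|u(x_i)|$. With $m^0$ defined as above and $m\geq\eps m^0$, (\ref{CS}) shows that $u=0$. Genericity follows as before.
\end{demo}

\begin{rem}
The exceptional set is small in a sense which is not only topological: each line parallel to $m^0$ contains at most one exceptional weight. Thus one and the same perturbation $m\mapsto m+tm^0$, with $t>0$ arbitrarily small, brings the index of every weight of finite volume to the value $b$.
\end{rem}

\subsection{Examples}

\subsubsection{Example 1: Cayley graphs}
Let $c\equiv1$ on a Cayley graph. By Theorem \ref{poisson} and the entropy criterion \cite{KV}, the generic index in finite volume is $0$ if the walk is recurrent, $1$ if it is transient with zero entropy, and $\infty$ otherwise.

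\subsubsection{Example 2: Weights with finite moments}
On a transient Cayley graph, $g(x,x)$ is constant, so $w=(1+|x|)^k$ is admissible for every $k\in\N$. On $\Z^3$, the harmonic polynomials of degree at most $k$ form a space of dimension $(k+1)^2$. Therefore a generic weight with a finite moment of order $2k$ has index $(k+1)^2$.

\subsubsection{Example 3: The Martin boundary}
Let $w$ be a positive harmonic function on a transient graph. Then $\cH_w$ is isomorphic to $L^\infty(\sigma)$, where $\sigma$ is the measure which represents $w$ on the minimal Martin boundary \cite{Wo}. So the generic index in $\cM_w$ is the number of Martin boundary points needed to represent $w$.

\section{The Dirichlet problem on the Poisson boundary}\label{dirichlet}

When $b=\infty$, equality of dimensions says little about the space $\cN$. The following result describes this space, and it allows infinite volume. We denote by $\cN^b(m)$ the space of bounded elements of $\cN(m)$, and we set
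\[ K_x^b(m)=\sup\{|u(x)|~|~u\in\cN^b(m),\ \|u\|_m\leq1\}.\]

\begin{lemm}\label{lsc}
We have $\liminf K_x^b(m')\geq K_x^b(m)$ as $|m'-m|_1\ra0$.
\end{lemm}
\begin{demo}
Let $u\in\cN^b(m)$ and $\eta=m'-m$. The function $v_A=u-P_A^{m'}u$ is supported in $A$, is bounded by $2\|u\|_\infty$, and satisfies $(L+m')v_A=\eta u$ on $A$. Hence
\[ \|v_A\|_{m'}^2\leq((L+m')v_A,v_A)\leq2\|u\|_\infty^2|\eta|_1 .\]
A pointwise limit $v$ of the $v_A$ along an exhaustion satisfies the same bounds, and $u'=u-v$ belongs to $\cN^b(m')$. As $|\eta|_1\ra0$, we have $\|u\|_{m'}\ra\|u\|_m$, $\|v\|_{m'}\ra0$ and $v(x)\ra0$. Therefore $\|u'\|_{m'}\ra\|u\|_m$ and $u'(x)\ra u(x)$.
\end{demo}

\begin{theo}\label{density}
Let $c$ be any conductance and let $m^*:V\ra[0,+\infty[$ be any function. For generic $\mu\in\cM_1$, the bounded solutions are dense in the deficiency space $\cN(m^*+\mu)$.
\end{theo}
\begin{demo}
By Lemmas \ref{usc} and \ref{lsc}, the sets
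\[ U_{x,j}=\{\mu\in\cM_1~|~(K_x-K_x^b)(m^*+\mu)<1/j\} \]
are open. On their intersection $K_x=K_x^b$ for all $x$, so any element of $\cN$ orthogonal to $\cN^b$ vanishes everywhere. It remains to show that $U_{x,j}$ is dense.

Let $m=m^*+\mu$. Let $k$ be the element of the closure of $\cN^b(m)$ such that $u(x)=(mk,u)$ for all $u\in\cN^b(m)$. Then $\|k\|_m=K_x^b(m)$. The dual of $l^1+l^2(1/m)$ is $l^\infty\cap l^2(m)$, and in this dual the annihilator of $(L+m)C_0(V)$ is $\cN^b(m)$. Since $\delta_x-mk$ annihilates $\cN^b(m)$, the Hahn-Banach Theorem gives, for any $\eps>0$, a decomposition
\[ \delta_x-(L+m)\varphi=mk+f+r,\qquad\varphi\in C_0(V),\quad\|f\|_{1/m}\leq\eps,\quad|r|_1\leq\eps^2 .\]
By Lemma \ref{sweep} with $q=m$ and $w=1$, we may assume that $r$ and $\varphi$ have disjoint supports.

We put $m'=m+|r|$. Then $(L+m')\varphi=(L+m)\varphi$ and $\|r\|_{1/m'}^2\leq|r|_1$. So (\ref{K}) gives
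\[ K_x(m')\leq K_x^b(m)+2\eps,\qquad|m'-m|_1\leq\eps^2 .\]
By Lemma \ref{lsc}, $\mu+|r|$ belongs to $U_{x,j}$ when $\eps$ is small enough.
\end{demo}

Recall that $(G,c,m^*)$ is \emph{stochastically complete} if and only if $0$ is the only bounded $v\geq0$ with $(L+m^*)v\leq0$ (see \cite{KL}). Taking $v=|u|$ with $u\in\cN^b(m^*+\mu)$, we get:

\begin{coro}
If $(G,c,m^*)$ is stochastically complete, the Laplacian with weight $m^*+\mu$ is essentially self-adjoint for generic $\mu\in\cM_1$.
\end{coro}

Assume now that the walk $(X_t)$ is transient and that the volume is finite. If $\nu\geq0$ and $g\nu$ is finite, then $g\nu(X_t)$ is a non negative supermartingale whose expectation tends to $0$, so it tends to $0$ almost surely. Hence $u$ and $\Phi u$ have the same boundary values. By Proposition \ref{Phi}, each $f\in L^\infty(\Pi)$ is the boundary value of a unique bounded solution $u_f$ of $(\Delta+1)u=0$. Theorem \ref{density} with $m^*=0$ gives:

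\begin{coro}
For a generic weight of finite volume, the deficiency space is the completion of $L^\infty(\Pi)$ for the norm $\|u_f\|_m$.
\end{coro}

When $\Pi$ is finite, we obtain all the self-adjoint extensions. In the next statement functions are complex valued.

\begin{coro}
Assume that $\Pi=\{\xi_1,\dots,\xi_b\}$ and that $m\in\cM_1$ satisfies $n=b$. Let $u_i$ be the solution with boundary value $1_{\{\xi_i\}}$. Any $f$ in the domain of $\Delta^\star$ has a constant limit $f(\xi_i)$ along almost all trajectories ending at $\xi_i$. With $\pa_if=\langle(\Delta^\star+1)f,u_i\rangle$, we have
\[ \langle\Delta^\star f,f'\rangle-\langle f,\Delta^\star f'\rangle=\sum_{i=1}^b\Big(\pa_if\ \overline{f'(\xi_i)}-f(\xi_i)\,\overline{\pa_if'}\Big). \]
The self-adjoint extensions of $\Delta$ are obtained by requiring $(f(\xi_i),\pa_if)_i$ to lie in a Lagrangian subspace of $\C^{2b}$ for this form.
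\end{coro}
\begin{demo}
Let $\Delta_F$ be the Friedrichs extension and $\psi=(\Delta^\star+1)f$. Then $f=(\Delta_F+1)^{-1}\psi+\sum\alpha_iu_i$, where $\psi\in l^2(m)$ and $\alpha\in\C^b$ can be arbitrary. The resolvent of $\Delta_F$ is the limit of the Dirichlet resolvents of finite sets \cite{KL}, so the first term is dominated by $g(m|\psi|)$. Hence $f(\xi_i)=\alpha_i$. The formula follows from the symmetry of $(\Delta_F+1)^{-1}$. The last statement follows because the boundary map is onto $\C^{2b}$.
\end{demo}

\section{Disjoint rays}\label{rays}

We will use Menger's Theorem for finite graphs, and Halin's Theorem: a graph which contains $k$ disjoint rays for every $k\in\N$ contains infinitely many disjoint rays (\cite{Di}, Sections 3.3 and 8.2).

\subsection{The indices allowed by a weight}

\begin{theo}\label{menger}
For any weight $m$, of finite or infinite volume, the values taken by $n(c,m)$ as $c$ varies are exactly the $k\in\N\cup\{\infty\}$ with $k\leq\kappa(G,m)$. Moreover $\dim\cH\leq\kappa(G)$ for every $c$.
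\end{theo}
\begin{demo}
Consider a space of finite dimension $k\geq1$ of solutions of $(L+q)u=0$, with $q\geq0$. We choose a set $S$ of $k$ vertices and a basis $(u_s)_{s\in S}$ with $u_s(s')=\delta_{s,s'}$. Let
\[ U=\Big\{x\in V~\Big|~\sum_{s}|u_s(x)|\geq1\Big\}\supset S .\]
We claim that $U$ contains $k$ disjoint rays.

Let $Z$ be a set of fewer than $k$ vertices. Some non zero $u=\sum a_su_s$ vanishes on $Z$, and we normalize it so that $\max|a_s|=a_{s_0}=1$. The set $\{u\geq1\}$ lies in $U\setminus Z$. Its connected component containing $s_0$ is infinite by the maximum principle. So, in the graph induced on $U$, the set $Z$ does not separate $S$ from the vertices at distance $R$ from $S$. By Menger's Theorem, for every $R$ there are $k$ disjoint paths of length $R$ in $U$ starting from $S$. A diagonal extraction proves the claim.

With $q=0$, we get $\dim\cH\leq\kappa(G)$. For a subspace of $\cN$, the set $U$ has finite volume, so $n\leq\kappa(G,m)$.

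Conversely, let $k\leq\kappa(G,m)$. There are $k$ disjoint rays of finite volume. For $k=\infty$, this is seen by taking, for each $j$, $j$ disjoint rays of total volume at most $2^{-j}$, and applying Halin's Theorem to their union. On each of the $k$ rays, we choose $c$ with $\sum1/c_e<\infty$. As a graph on its own, such a ray has index at least $1$ by Theorem \ref{poisson}, and at most $1$ by the first part. On the other edges, we choose $c$ so small that the sum of these conductances at each vertex $x$ is at most $m_x$. These edges contribute a bounded operator to $\Delta$. Hence $n=k$.
\end{demo}

\subsection{The indices allowed by a conductance}

\begin{theo}\label{range}
Assume that the walk is transient, and let $m$ run over the weights of finite volume.
\begin{description}
\item (i) The smallest value of $n(c,m)$ is $b$ and the largest is $\dim\cH$.
\item (ii) If $\dim\cH<\infty$ and $g(x,x)$ is bounded, all intermediate values occur.
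\item (iii) If the numbers $c_e$ are algebraically independent over $\mathbb Q$, then $\dim\cH=\kappa(G)$.
\end{description}
\end{theo}
\begin{demo}
(i) This follows from Theorem \ref{poisson} and Proposition \ref{Phi}, since any countable set of functions lies in $l^2(m)$ for some $m\in\cM_1$.

(ii) Here every $w\geq1$ is admissible, and $\cH_w=\cH$ for some such $w$. By Theorem \ref{main}, it is enough to show that $\dim\cH_w$ can be lowered by exactly one whenever it exceeds $b$. In that case $\cH_w$ contains an unbounded function. So there are vertices $y_j$ such that the linear forms $h\mapsto h(y_j)$ on $\cH_w$ have norms $N_j\ra\infty$. We may assume that, after division by $N_j$, they converge to a form $\theta\neq0$. Let $w'=1+\sum|h_i|$, where $(h_i)$ is a basis of $\ker\theta$. Then $w'=O(w)$ and $w'(y_j)=o(N_j)$, so $\cH_{w'}=\ker\theta$.

(iii) Let $\Gamma$ be a union of $k<\infty$ disjoint rays and let $S$ be the set of their origins. We show that the restriction map $\cH\ra\R^S$ is onto. Let $\nu$ be supported in $S$ and annihilate $\cH$. Since $\cH$ is the annihilator of $LC_0(V)$ in the algebraic dual of $C_0(V)$, we have $\nu=L\varphi$ with $\varphi\in C_0(V)$. Let $A$ be a finite set which contains $S$ and the support of $\varphi$, and which meets each ray in an initial segment.

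Let $\sigma(x)$ be the successor of $x$ on its ray if $x\in\Gamma$, and $\sigma(x)=x$ otherwise. Since $\sigma(x)\notin S$, the matrix $M=(L_{\sigma(x),y})_{x,y\in A}$ annihilates $\varphi$. Its determinant is a polynomial in the conductances with integer coefficients. To see that this polynomial is not zero, we give the value $t$ to the edges of the rays and $1$ to the others. The terms in $t$ form a triangular block indexed by $A\cap\Gamma$, with diagonal entries $-t$. So the coefficient of $t^{|A\cap\Gamma|}$ in $\det M$ is $\pm\det(L_{x,y})_{x,y\in A\setminus\Gamma}\neq0$. By algebraic independence, $\det M\neq0$ for the given $c$. Hence $\varphi=0$ and $\nu=0$.
\end{demo}

\begin{rem}
For every metrically non complete graph of finite volume, we thus have
\[ 1\leq b(G,c)\leq n(c,m)\leq\dim\cH\leq\kappa(G). \]
The index equals $b$ for generic weights. It equals $\kappa(G)$ for algebraically independent conductances and weights which decay fast enough.
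\end{rem}

\begin{ques}
Does statement (ii) of Theorem \ref{range} remain true when $\dim\cH=\infty$?
\end{ques}

\section{Graphs of finite total length}\label{length}

Let ${\mathcal L}$ be the set of summable functions $\ell:E\ra]0,+\infty[$, with the $l^1$ distance. For $\ell\in{\mathcal L}$, the metric boundary of $(G,d_\ell)$ is the set of ends \cite{Ge}. We consider two ways of associating a Laplacian with $\ell$:
\begin{description}
\item (A) $c=\ell^{-2}$, and $m\in\cM_1$ is fixed. This is the setting of \cite{CTT}, Section 3.
\item (B) $c=\ell^{-1}$ and $m_x=\sum_{e\ni x}\ell_e$. By \cite{EKMN}, Section 4 (see also \cite{KN}, Chapter 3), $n(c,m)$ is then the deficiency index of the minimal Kirchhoff Laplacian of the metric graph $(G,\ell)$.
\end{description}

\begin{theo}\label{ends}
Let $G$ be any graph. In both cases (A) and (B), the values taken by the index on ${\mathcal L}$ are exactly the $k\in\N\cup\{\infty\}$ such that
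\[ e(G)\leq k\leq\kappa(G). \]
For generic $\ell\in{\mathcal L}$, the index is $e(G)$, the number of points of the metric boundary.
\end{theo}
\begin{demo}
The upper bound is in Theorem \ref{menger}. The lower bound, due to \cite{KMN} in case (B), is obtained as follows. Removing the edges which meet a finite set $F$ does not change the index. Each infinite component of $G\setminus F$ has finite volume and is transient, because $\sum1/c_e<\infty$. So it contributes at least $1$.

Let now $e(G)\leq k\leq\kappa(G)$, with $k$ finite. We construct $\ell$ such that $n=k$.

\medskip\noindent{\bf Step 1: rays and forests.}
We choose disjoint rays $\gamma_1,\dots,\gamma_k$ which represent as many ends as possible. They represent all the ends. Otherwise two of them would lie in the same end, and one of these could be replaced by a tail of a ray in a missing end. Let $\Gamma$ be their union.

We build finite sets $A_j$ and pairwise disjoint finite forests $T_j$ by induction. Let $F_j$ be a finite set containing the first $j$ vertices of $V$ and $T_1,\dots,T_{j-1}$. Let $A_j$ be the union of $F_j$ and of the finite components of $G\setminus F_j$. Each vertex of $\pa A_j$ lies in an infinite component of $G\setminus F_j$, and such a component meets $\Gamma$. From these vertices, one after the other, we follow a simple path in $G\setminus F_j$ until it reaches $\Gamma$ or one of the previous paths. This gives a forest $T_j\supset\pa A_j$, disjoint from $F_j$. Each of its trees has exactly one vertex in $\Gamma$, which we call its root.

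There are now three types of edges, which we order as follows: ordinary edges, edges of the forests, edges of the rays. For a forest edge $e$, let $Y_e$ be the part of its tree which $e$ separates from the root. For a ray edge $e$, let $Y_e$ be the initial segment of the ray before $e$. In both cases $Y_e$ is finite, and every edge other than $e$ which leaves $Y_e$ is of an earlier type than $e$.

\medskip\noindent{\bf Step 2: the lengths.}
We fix $\eps_e>0$ with $\sum_e\eps_e\leq1$, and we will take $\ell_e\leq\eps_e$. The total volume is then bounded by a constant $M\geq1$ known in advance. For $e=\{x,y\}$, we have
\[ c_e\big(1+m_x^{-1/2}+m_y^{-1/2}\big)\leq\Lambda_e, \]
where $\Lambda_e$ depends only on $e$ and $\ell_e$. In case (B) this holds because $m_x,m_y\geq\ell_e$.

We take $\ell_e=\eps_e$ on ordinary edges. Then, first on the forests and next on the rays, we take $\ell_e\leq\eps_e$ so small that
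\begin{equation}\label{short}
\eps_ec_e\geq M+\sum_{e'}\Lambda_{e'},
\end{equation}
where $e'$ runs over the edges of earlier type which meet $Y_e$.

\medskip\noindent{\bf Step 3: $n\leq k$.}
Let $u\in\cN$ with $\|u\|_m\leq1$. Then $|u(x)|\leq m_x^{-1/2}$ and $\sum m|u|\leq M$. Let $e=\{x,y\}$ be a forest edge or a ray edge. Summing the equation $Lu+mu=0$ over $Y_e$ and using (\ref{short}), we get $|u(x)-u(y)|\leq\eps_e$. So $u$ has a limit along each $\gamma_i$.

Suppose that these $k$ limits vanish. The roots of $T_j$ tend to infinity in $\Gamma$ and $\sum_{e\in T_j}\eps_e\ra0$, so $\max_{\pa A_j}|u|\ra0$. By the maximum principle $u=0$. Hence $n\leq k$.

\medskip\noindent{\bf Step 4: $n\geq k$.}
Let $\gamma_i=(y_0,y_1,\dots)$ and $e_t=\{y_t,y_{t+1}\}$. Let $q_t$ be the sum of $m_{y_t}$ and of the conductances of the edges at $y_t$ which are not edges of $\gamma_i$. We define $v_i=0$ outside $\gamma_i$, $v_i(y_0)>0$, and
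\[ c_{e_t}\big(v_i(y_{t+1})-v_i(y_t)\big)=\sum_{s\leq t}q_s\,v_i(y_s). \]
Then $v_i\geq0$ increases along $\gamma_i$, and $(L+m)v_i\leq0$ on $V$. By (\ref{short}), $v_i(y_{t+1})\leq(1+2\eps_{e_t})v_i(y_t)$. So $v_i$ is bounded, and we normalize it so that its limit along $\gamma_i$ is $1$.

Let the $u_i$ be pointwise limits of the $P_A^mv_i$ along a common exhaustion. The maximum principle gives $u_i\geq v_i$ and $\sum_iu_i\leq1$. So $u_i\in\cN$, and $u_i$ tends to $\delta_{i,j}$ along $\gamma_j$. Hence $n\geq k$.

\medskip
If $k=\kappa(G)=\infty$, we take infinitely many disjoint rays and no forests. Steps 2 and 4 give $n=\infty$.

It remains to prove genericity, and we may assume that $e(G)<\infty$. The set $\{n\leq e(G)\}$ is a $G_\delta$ of ${\mathcal L}$ by Lemma \ref{usc}. It is not empty and it is invariant under changes of finitely many lengths. Therefore it is dense.
\end{demo}

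\begin{rem}
On $\Z^d$ with $d\geq2$, the Kirchhoff Laplacians of finite total length have all the indices $1,2,\dots,\infty$, and the generic one has index $1$.
\end{rem}

\section{Instability of the index}\label{unstable}

The Poisson boundary can change when the conductances are multiplied by bounded factors \cite{Ly}. For exceptional weights, the index is sensitive to much smaller perturbations, and so is essential self-adjointness.

\subsection{A ladder}

Consider the graph with vertices $x_t^+$, $x_t^-$, $z_t$, for $t\geq1$. The edges $\{x_t^\pm,x_{t+1}^\pm\}$ have conductance $1$, and the edges $\{x_t^\pm,z_t\}$ have conductance $(1\mp\eta_t)^{-1}$, where
\[ \eta_1=0,\qquad\eta_t=\theta\,(2/3)^t\ \hbox{ for } t\geq2,\qquad0\leq\theta\leq1 .\]
The weight is $10^{-t}$ at $x_t^\pm$ and $t^{-3}$ at $z_t$.

\begin{lemm}\label{ladder}
The index is $1$ if $\theta=0$, and $0$ if $\theta>0$.
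\end{lemm}
\begin{demo}
Let $L'f=Lf+f(z_1)\delta_{z_1}$. The operator $m^{-1}L'$ has the same index as $\Delta$. If $x$ is at level $t$ and $f\in C_0(V)$, the Cauchy-Schwarz inequality along a path from $z_1$ gives $f(x)^2\leq(t+3)(L'f,f)$. Hence $\|f\|_m^2\leq C(L'f,f)$. So the index is the dimension of the space of solutions of $L'u=0$ in $l^2(m)$.

A solution is determined by its values at $x_1^\pm$. A first solution $s$ is given by $s(z_1)=2$ and $s=t+2$ at all other vertices of level $t$. A second one is
\[ v(x_t^\pm)=\pm v_t,\qquad v(z_t)=\eta_tv_t,\]
where $v_1=1$, $v_2=2$ and $v_{t+1}=3v_t-v_{t-1}$. We have $2^{t-1}\leq v_t\leq3^{t-1}$.

The function $s$ is not in $l^2(m)$. If $\theta=0$, then $v\in l^2(m)$. If $\theta>0$, then $v(z_t)$ grows exponentially, so no non zero combination of $s$ and $v$ is in $l^2(m)$.
\end{demo}

\subsection{Almost isometric graphs with different indices}

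\begin{theo}
Let $0\leq j<k\leq\infty$ and $\eps>0$. There exist a graph of degree at most $4$, a weight $m$ of finite volume and two conductances $c$, $c'$ such that
\[ \sum_{e\in E}\Big|\log\frac{c'_e}{c_e}\Big|<\eps,\qquad n(c,m)=k,\qquad n(c',m)=j .\]
For both conductances, the metric boundary $V_\infty$ has exactly $j$ points.
\end{theo}
\begin{demo}
We take $k-j$ copies of the ladder, and we multiply the weights and the conductances of the $i$-th copy by $2^{-i}$. This does not change its Laplacian. We use $\theta=0$ for $c$, and $\theta=\theta_i>0$ for $c'$, with $\sum\theta_i$ small enough. We add $j$ rays of finite volume and finite $d_p$-length; each of them has index $1$.

We join the vertices $z_1$ and the origins of the rays into a chain, by edges $\{x,y\}$ of conductance $\min(1,m_x,m_y)$. These edges contribute a bounded operator, so the indices are $k$ and $j$ by Lemma \ref{ladder}. All the edges outside the $j$ rays have $d_p$-length at least $1$, which gives the last statement.
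\end{demo}

\section{Appendix: The continuous case}

Let $X$ be a connected non compact Riemannian manifold without boundary, complete or not, and let $L\geq0$ be its Laplacian. We put $b(X)=0$ if $X$ is parabolic. Otherwise $b(X)$ is the dimension of the space of bounded harmonic functions. A \emph{weight} is now a smooth positive integrable function $m$, and $n(m)$ is the deficiency index of $m^{-1}L$ on $C_0^\infty(X)\subset L^2(m\,dv)$.

\begin{theo}
We have $n(m)\geq b(X)$ for every weight. There exists a weight $m^0$ such that $n(m)=b(X)$ whenever $\inf m/m^0>0$.
\end{theo}
\begin{demo}
We replace the finite sets by the sets $A=\{\rho<s\}$, where $\rho\geq0$ is smooth and proper and $s$ is a regular value. The elements of $\cN$ are smooth, and they satisfy $(L+m)|u|\leq0$ by Kato's inequality.

Assume first that $X$ is not parabolic. The function $g(x,\cdot)$ is locally integrable and bounded away from $x$, so $g(m|u|)$ is finite for $u\in\cN$. As in Proposition \ref{Phi}, $\Phi u=\lim P_A^0u$ is harmonic and $\Phi$ is injective. If $h$ is bounded and harmonic, the functions $u_A=P_A^mh$ are uniformly bounded. Elliptic estimates and dominated convergence in $h=u_A+g_A(mu_A)$ give $h\in\Phi(\cN)$. Hence $n\geq b$.

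If $b<\infty$, we define $\nu_i$ as in the proof of Theorem \ref{main}, with $(x_i)$ dense in $X$. Let $r_{i,A}$ be the measure on $\pa A$ given by $(r_{i,A},f)=(\nu_i,P_A^0f)$. Then $(r_{i,A},u)\ra(\nu_i,\Phi u)$. The total variation of $r_{i,A}$ tends to $0$, because harmonic functions bounded by $1$ form a normal family and $\nu_i$ annihilates their limits.

If $X$ is parabolic, we fix a point $o$ and non zero test functions $\chi_i\geq0$ such that every non empty open set contains the support of one of them. We put $(r_{i,A},f)=P_A^0f(o)/g_A\chi_i(o)$. Again the total variation tends to $0$. If $m|u|\geq\eta\chi_i$ for some $\eta>0$, then $(r_{i,A},|u|)\geq\eta$.

In both cases we average $r_{i,A}$ over $s$, with smooth probability densities supported in intervals of regular values which tend to infinity. The Poisson kernel depends smoothly on $s$ in these intervals. By the co-area formula, the averages are therefore continuous functions $r_{i,j}$ with compact support, and they keep the properties above. We may assume that $\int|r_{i,j}|\leq2^{-i-j}$ and that $\rho\geq i+j$ on the support of $r_{i,j}$. Then $\sum|r_{i,j}|$ is continuous and integrable, so it is dominated by a weight $m^0$. If $m\geq\eps m^0$, the inequality (\ref{CS}), with integrals instead of sums, shows that $\Phi u$ is bounded in the first case and that $u=0$ in the second.
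\end{demo}

\begin{rem}
In dimension $2$, the operators $m^{-1}L$ are the Laplace-Beltrami operators of the metrics of finite area in a conformal class. So the smallest deficiency index of such a metric on a non parabolic Riemann surface is the dimension of its space of bounded harmonic functions.
\end{rem}

\end{document}
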